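\documentclass[a4paper,12pt]{article}

\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathbb X}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\na}{\nabla}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{assu}{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A short proof of the entropic bound for the non-linear kinetic Langevin sampler with second-order splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Monmarché and Schuh bounded the relative entropy between an unadjusted kinetic Langevin chain for $N$ interacting particles and its Gibbs target. Their bound is the sum of an exponentially decaying term, the defect of a log-Sobolev inequality, and a bias of order $Nd^3h^4$. Its key step is imported from an earlier analysis of generalized Hamiltonian Monte Carlo. We give a short proof of the whole result, whose only outside ingredient is the Gaussian log-Sobolev inequality. Hypocoercivity is reduced to triangle inequalities, and the numerical error in the entropy to one integration by parts under a fixed measure. The original constants presuppose that the force is normalized to be $1$-Lipschitz. We recover them in that case, give the rescaled constants in general, and show by examples that the rescaling cannot be omitted.
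\end{abstract}

\section{Overview}

Let $\X$ be $\R^d$ or the flat torus $\T^d$, and let $F$ be an energy defined on $\cP_2(\X)$, the probability measures with a second moment. A minimizer of the free energy $F(\mu)+\int\mu\ln\mu$ is usually approximated through the $N$-particle Gibbs measure
\[
\mu_\infty^N \propto e^{-U_N(x)}\dd x\,,\qquad U_N(x)=NF(\pi_x)\,,\qquad \pi_x=\frac1N\sum_{i=1}^N\delta_{x_i}\,,\qquad x\in\X^N.
\]
This measure is in turn sampled by alternating partial refreshments of a velocity with Verlet steps of size $h$. Theorem~3 of Monmarché and Schuh \cite{MS} controls the resulting error in relative entropy, uniformly in time. It requires no convexity, and the log-Sobolev inequality (LSI) that it assumes may be defective.

In \cite{MS}, the theorem is deduced in a few lines from an approximate dissipation inequality for a modified entropy. The difficulty lies in that inequality, which is quoted from the proof of Theorem~5 of Camrud, Durmus, Monmarché and Stoltz \cite{CDMS}. Their proof perturbs the analysis of the idealized chain in \cite{M}, where the rate is obtained as the lowest eigenvalue of a quadratic form built from the Jacobian matrix of the Hamiltonian flow.

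We keep the modified entropy of these works and prove its dissipation directly. Let $(p,q)$ be the score of the current law, that is, the gradient in $(x,v)$ of its log-density with respect to the target. Three observations make the argument short.

First, it is enough to follow the \emph{norm} $\|p+q\|_{L^2}$. A Verlet step acts on the score by three shears. The middle one contracts $p+q$, and all the remaining terms are of size $h|q|$. The triangle inequality thus replaces both the expansion of the Jacobian matrix and the study of quadratic forms.

Second, a Verlet step preserves volume, so it changes the entropy by exactly the mean energy error. Up to a negligible term, this error is the derivative of the Hamiltonian along a small \emph{divergence-free} field. One integration by parts then bounds its mean by the Fisher information. No entropy is differentiated along a curve of measures, so no regularization of the densities is needed.

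Third, by reversibility, all numerical errors can be read at the \emph{end} of the step. They then involve only the sixth moments of the chain itself, and no intermediate law.

\bigskip

The result is Theorem~\ref{thm:main}, stated in Section~\ref{sec:settings}. Section~\ref{sec:discussion} compares it with \cite{MS} and with other works. Section~\ref{sec:examples} shows that the normalization left implicit in \cite{MS} is necessary. The proof, in Section~\ref{sec:proof}, does not depend on Sections~\ref{sec:discussion} and~\ref{sec:examples}. Appendix~\ref{sec:appendix} converts the regularity of $F$ into that of $U_N$.

\section{Settings and results}\label{sec:settings}

\subsection{The chain}

For $t\in\R$, the Verlet map $\Phi_t$ on $\X^N\times\R^{dN}$ consists of a kick $v\leftarrow v-\frac t2\na U_N(x)$, a drift $x\leftarrow x+tv$, and a second kick. Explicitly, $\Phi_t(x,v)=(\bar x,\bar v)$ with
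\begin{equation}\label{eq:Verlet}
\bar x=x+tv-\frac{t^2}2\na U_N(x)\,,\qquad \bar v=v-\frac t2\big(\na U_N(x)+\na U_N(\bar x)\big)\,.
\end{equation}
It preserves the Lebesgue measure, and $\Phi_t^{-1}=\Phi_{-t}$. Fix a step size $h>0$ and a friction $\gamma>0$ with $\gamma h<1$. With $\eta=1-\gamma h$ and $G\sim\mathcal N(0,I_{dN})$, set
\[
\cD f(x,v)=\mathbb E f\big(x,\eta v+\sqrt{1-\eta^2}\,G\big)\,,\qquad \cP f=\cD(f\circ\Phi_h)\,.
\]
The chain has law $\nu_n^N=\nu_0^N\cP^n$ at time $n$. We suppose that $e^{-U_N}$ is integrable. The target is
\[
\nu_\infty^N=\mu_\infty^N\otimes\mathcal N(0,I_{dN})\propto e^{-H}\,,\qquad H(x,v)=U_N(x)+\tfrac12|v|^2\,.
\]
For probability measures $\mu$ and $\nu=f\mu$, the relative entropy and the Fisher information are
\[
\cH(\nu|\mu)=\int f\ln f\,\dd\mu\,,\qquad \cI(\nu|\mu)=\int_{\{f>0\}}\frac{|\na f|^2}f\,\dd\mu\,.
\]
Both are infinite if $\nu$ has no density, and $\cI$ is infinite unless $f\in W^{1,1}_{\mathrm{loc}}$.

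\subsection{General assumptions}

The three assumptions are those of \cite{MS}. The first is written in the form used in \cite[Appendix~A]{MS}. In it, $D^kF(\mu,u_1,\dots,u_k)=\na_{u_1}\cdots\na_{u_k}\frac{\delta^kF}{\delta m^k}(\mu,u_1,\dots,u_k)$ is the intrinsic derivative of order $k$.

\begin{assu}\label{assu:reg}
For $k\ge1$, $j\ge0$ and $j+k\le4$, the space derivatives of order $j$ of $D^kF$ exist and are continuous. They are bounded, uniformly in $\mu$, when $j+k\in\{3,4\}$. For some $M_{1,x},M_{1,m}>0$, all $u,u'\in\X$ and all $\mu,\mu'\in\cP_2(\X)$,
\[
|DF(\mu,u)-DF(\mu',u')|\le M_{1,x}|u-u'|+M_{1,m}\mathcal W_2(\mu,\mu')\,.
\]
\end{assu}

Its role is to provide three constants. Write $\|y\|_r=(\sum_{i=1}^N|y_i|^r)^{1/r}$ for $y\in(\R^d)^N$, and $|\cdot|$ for the Euclidean and operator norms. The next statement is \cite[Lemma~1]{MS}, of which Appendix~\ref{sec:appendix} gives a short proof.

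\begin{lem}\label{lem:reg}
Under Assumption~\ref{assu:reg}, let $L_1=M_{1,x}+M_{1,m}$. There are $L_2,L_3>0$ such that, for all $N$, $x\in\X^N$ and $y,z\in\R^{dN}$,
\begin{align}
|\na^2U_N(x)|&\le L_1\,,\label{eq:L1}\\
\big|\big(\na^2U_N(x+y)-\na^2U_N(x)\big)z\big|&\le L_2\|y\|_4\|z\|_4\,,\label{eq:L2}\\
\big|\na U_N(x+y)-\na U_N(x)-\tfrac12\big(\na^2U_N(x)+\na^2U_N(x+y)\big)y\big|&\le L_3\|y\|_6^3\,.\label{eq:L3}
\end{align}
\end{lem}

\begin{assu}\label{assu:mom}
The laws $\nu_0^N$ are exchangeable, and $\sup_{N,n}\nu_n^N(|x_1|^6+|v_1|^6)<\infty$. On the torus, only the velocity term matters.
\end{assu}

Since $\na_{x_i}U_N(x)=DF(\pi_x,x_i)$ grows at most linearly in $|x_i|$ and $N^{-1/2}|x|$, the constant
\begin{equation}\label{eq:C1}
C_1=\sup_{N,n}\frac{\nu_n^N(m^2)}{Nd^3}\,,\qquad\text{where}\qquad m(x,v)=\Big(\sum_{i=1}^3L_i^2\big(\|v\|_{2i}^{2i}+\|\na U_N(x)\|_{2i}^{2i}\big)\Big)^{1/2},
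\end{equation}
is then finite.

\begin{assu}\label{assu:LSI}
There are $\rho>0$ and numbers $\delta_N\ge0$ such that, for all $N$ and $\mu\in\cP_2(\X^N)$,
\[
\rho\,\cH(\mu|\mu_\infty^N)\le\cI(\mu|\mu_\infty^N)+\delta_N\,.
\]
\end{assu}

\subsection{Main result}

\begin{thm}\label{thm:main}
Under Assumptions~\ref{assu:reg}, \ref{assu:mom} and \ref{assu:LSI}, let $L\ge L_1$ satisfy $h\sqrt L\le1/10$. With $\gamma_L=\gamma/\sqrt L$ and $\ell=\max(1,1/L)$, define
\begin{equation}\label{eq:a}
a=\frac{\gamma_L}{7+3(\gamma_L+3)^2}\,,\qquad \kappa=\frac a{3\max(1,L/\rho)+6a}\,,\qquad C_2=\frac{\ell^5}\kappa\Big(2+\frac1a\Big)C_1\,.
\end{equation}
Then, for all $N$ and $n$,
\begin{equation}\label{eq:main}
\cH(\nu_n^N|\nu_\infty^N)\le\big(1+\kappa\sqrt L\,h\big)^{-n}\Big[\cH(\nu_0^N|\nu_\infty^N)+2a\ell\,\cI(\nu_0^N|\nu_\infty^N)\Big]+\frac{\delta_N}\rho+C_2Nd^3h^4\,.
\end{equation}
\end{thm}

With $L=1$, \eqref{eq:main} is the bound of \cite[Theorem~3]{MS}, with the same $a$ and $\kappa$, and with $2+1/a$ in place of $9+1/a$. With $L=L_1$, the theorem covers every energy, friction and step size allowed there.

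\section{Discussion}\label{sec:discussion}

\subsection{The normalization of the force}

The results of \cite{CDMS} are stated for a $1$-Lipschitz force, and the general case is obtained there by rescaling the positions. In \cite[Theorem~3]{MS}, the step-size condition is the rescaled one, $h\sqrt{L_1}\le1/10$, whereas the constants are those of the case $L=1$. Read literally for arbitrary $L_1$, that statement is false. Section~\ref{sec:examples} gives one counterexample with $L_1$ large, and one with $L_1$ small and $h$ large. Theorem~\ref{thm:main} is the statement of \cite{MS} with the rescaling carried out. The correction does not affect the dependence on $N$, $d$, $h$ and $n$.

\subsection{Related works}

\paragraph{Modified entropies.} Adding a mixed Fisher information to the entropy is the method of Villani \cite{Villani}, adapted to discrete time by Monmarché \cite{M}. From \cite{CDMS} we take the value of $a$, the form of Proposition~\ref{prop:dissip}, conditions \eqref{eq:L2}--\eqref{eq:L3}, and the strategy of absorbing the Verlet errors into the dissipated Fisher information, with the step size used as an interpolation parameter. That work also treats several Verlet steps per refreshment, which we do not. The passage from dissipation to Theorem~\ref{thm:main} through a defective LSI is that of \cite{MS}.

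Two ingredients that we reprove are classical. The entropy estimate in Lemma~\ref{lem:refresh} is the reverse local LSI of the Ornstein--Uhlenbeck semigroup \cite[Section~5.5]{BGL}. Formula \eqref{eq:energy} for the energy error appears, for instance, in \cite[Section~2]{BR}.

\paragraph{Transport correctors.} Lu \cite{Lu} replaced the Fisher term by an optimal transport corrector and obtained sharp rates for the diffusion with a convex potential. Li and Lu \cite{LiLu} allow some non-convexity, limited by the Talagrand constant. Bou-Rabee \cite{BR} applied this corrector to a splitting scheme for strongly convex potentials, with an entropy bias of order $h^2$. These results give faster rates where they apply, but they do not cover the non-convex, defective, order $h^4$ setting of Theorem~\ref{thm:main}.

\section{Examples}\label{sec:examples}

Call \emph{unscaled bound} the inequality \eqref{eq:main} with $L$ set to $1$ whatever the value of $L_1$, and with $9+1/a$ in $C_2$. We show that it can fail under Assumptions~\ref{assu:reg}--\ref{assu:LSI} and $h\sqrt{L_1}\le1/10$.

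Take $\X=\T$ and $F(\mu)=\int V\dd\mu$, where $V\ge0$ is smooth and $\frac12$-periodic, with $\int_\T e^V\le2$. Let $\mu\propto e^{-V}$. The particles are independent. We start each of them from $(1+\frac12\sin2\pi x)\mu\otimes\mathcal N(0,1)$, and test the bound at $N=1$. The initial entropy $\cH_0$ and Fisher information $\cI_0$ are bounded by universal constants.

Each velocity is the sum of a standard Gaussian variable and of damped kicks of total size at most $\|V'\|_\infty/\gamma$. Hence Assumption~\ref{assu:mom} holds and, for fixed $V$ and $\gamma$, $C_1$ is bounded uniformly in $h$.

Next, let $\phi\ge0$ be such that $\phi^2\mu$ is a probability measure with finite Fisher information. Then $\phi$ takes the value $1$, so that $\|\phi-1\|_\infty^2\le(\int_\T|\phi'|)^2\le2\mu(\phi'^2)$. Consequently,
\[
\cH(\phi^2\mu|\mu)\le\mu\big((\phi^2-1)^2\big)\le4\|\phi-1\|_\infty^2\le2\,\cI(\phi^2\mu|\mu)\,.
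\]
By tensorization, Assumption~\ref{assu:LSI} holds with $\rho=1/2$ and $\delta_N=0$.

\subsection{A thin barrier}

Let $\gamma=1$. Then $a$ and $\kappa$ in the unscaled bound are universal, and we can fix $T$, independently of $V$, with $e^{-\kappa T}(\cH_0+2a\cI_0)\le0.01$. For $B\ge1$, choose $V$ with $\max V=V(0)=B$ and with support of length at most $e^{-B}$. Let $h=T/n$. As $n\to\infty$, the right-hand side of the unscaled bound has a limit at most $0.01$.

By the standard consistency of the scheme, $\nu_n^1$ converges weakly to the law at time $T$ of the diffusion
\[
\dd x_t=v_t\dd t\,,\qquad \dd v_t=-\big(V'(x_t)+v_t\big)\dd t+\sqrt2\,\dd W_t\,.
\]
By Itô's formula, $H(x_t,v_t)+T-t$ is a nonnegative supermartingale on $[0,T]$, with initial mean at most $2+T$. To leave $(0,\frac12)$, the particle must reach the energy $B$, which happens before $T$ with probability at most $(2+T)/B$. As $B\to\infty$, the initial mass of $(0,\frac12)$ tends to $\frac12+\frac1{2\pi}>0.65$. So, for $B$ large and then $n$ large, the position of the chain at step $n$ lies in $(0,\frac12)$ with probability at least $0.6$. This interval has mass $\frac12$ under $\mu$, and Pinsker's inequality gives $\cH(\nu_n^1|\nu_\infty^1)\ge0.02$. The unscaled bound fails.

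\subsection{Free flight with a long step}

Let $V=0$ and $\gamma=1/(2h)$. For any $h$, the constants $L_i$, and with them $C_1$, can be taken arbitrarily small. The refreshment preserves $\nu_0^1$ and $\Phi_h$ preserves $\nu_\infty^1$, so the entropy after one step is still $\cH_0>0$. The unscaled bound would give $h\cH_0\le(2a/\kappa)\cI_0\le13\,\cI_0$, which is false for large $h$.

\section{Proof of the main result}\label{sec:proof}

We fix $N$ and drop it from the notation. We write $\cH(\nu)$ and $\cI(\nu)$ for the quantities relative to $\nu_\infty$, and $\|\cdot\|_\nu$ for the norm of $L^2(\nu)$. The \emph{score} of $\nu=f\nu_\infty$ is $\na\ln f=\na f/f$, so that $\cI(\nu)=\|\na\ln f\|_\nu^2$. Set
\[
\cR(\nu)=\|\na_x\ln f+\na_v\ln f\|_\nu\,,\qquad \cL(\nu)=\cH(\nu)+a\cR(\nu)^2\le\cH(\nu)+2a\cI(\nu)\,.
\]

\begin{prop}\label{prop:dissip}
Suppose that $L_1\le1$ and $h\le1/10$, and take $L=1$ in \eqref{eq:a}. Let $\cH(\nu)$ and $\cI(\nu)$ be finite, and let $h^2\|m\|_{\nu\cP}\le\eps<\infty$. Then $\cH(\nu\cP)$ and $\cI(\nu\cP)$ are finite, and
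\[
\cL(\nu\cP)-\cL(\nu)\le-\frac{ah}3\,\cI(\nu\cP)+\Big(2+\frac1a\Big)h\eps^2\,.
\]
\end{prop}

This is proven in Sections~\ref{sec:refresh}--\ref{sec:conclusion}. The only properties of $U$ used there are its $\mathcal C^3$ regularity and \eqref{eq:L1}--\eqref{eq:L3}, and the size of the torus plays no role. We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\cH(\nu_0)$ and $\cI(\nu_0)$ are finite. Suppose first that $L=1$. By induction, Proposition~\ref{prop:dissip} applies to every $\nu_n$, with $\eps^2=C_1Nd^3h^4$.

The entropy of $\nu_n=f\nu_\infty$ is that of its position marginal plus the mean entropy of the velocity given the position. The score of the marginal is the conditional expectation of $\na_x\ln f$ given $x$. By Assumption~\ref{assu:LSI} and Jensen's inequality, the first part is thus at most $(\|\na_x\ln f\|_{\nu_n}^2+\delta_N)/\rho$. The second part is at most $\frac12\|\na_v\ln f\|_{\nu_n}^2$ by the Gaussian LSI \cite{Gross}, which states that $\cH(\cdot|\mathcal N(0,I))\le\frac12\cI(\cdot|\mathcal N(0,I))$. Therefore
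\[
\cL(\nu_n)\le\big(\max(1,\rho^{-1})+2a\big)\cI(\nu_n)+\frac{\delta_N}\rho=\frac a{3\kappa}\cI(\nu_n)+\frac{\delta_N}\rho\,.
\]
Let $u_n=\cL(\nu_n)-\delta_N/\rho-(2+1/a)\eps^2/\kappa$. Proposition~\ref{prop:dissip} now gives $(1+\kappa h)u_{n+1}\le u_n$. Since $\cH(\nu_n)\le\cL(\nu_n)$ and $u_0\le\cH(\nu_0)+2a\cI(\nu_0)$, \eqref{eq:main} follows.

For general $L$, apply this argument in the variables $(\sqrt L\,x,v)$. The new chain has potential $U(\cdot/\sqrt L)$, step size $h\sqrt L$ and friction $\gamma_L$. Its constants are $L_iL^{-(i+1)/2}$, $\rho/L$ and $\delta_N/L$. Entropies are unchanged, and the Fisher information is multiplied by at most $\ell$. The terms of $h^4m^2$ are multiplied by $L^{1-i}$ or $L^{1-2i}$ with $i\in\{1,2,3\}$, hence by at most $\ell^5$.
\end{proof}

From now on, the hypotheses of Proposition~\ref{prop:dissip} are in force. Let $\nu'=\nu\cD$, and let $\bar\nu=\nu\cP$ be its image under $\Phi_h$. We write $f,\cH,\cR,\cI$ for the relative density and the three functionals of $\nu$, with primes for $\nu'$ and bars for $\bar\nu$. Each half of the transition yields one inequality for each functional.

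\subsection{The velocity refreshment}\label{sec:refresh}

\begin{lem}\label{lem:refresh}
The number $\omega=\eta^{-1}\|\na_v\ln f'\|_{\nu'}$ is finite, and
\[
\cH'\le\cH-\frac{\gamma h}2\,\omega^2\,,\qquad \cR'\le\cR+\gamma h\,\omega\,,\qquad \cI'\le(\cR+\omega)^2+\omega^2\,.
\]
\end{lem}

\begin{proof}
The kernel $\cD$ is reversible for $\nu_\infty$, so $f'=\cD f$. As $\na f\in L^1(\nu_\infty)$, we can differentiate under the expectation in the weak sense. The score of $\nu'$ is therefore $(p,\eta w)$, where
\[
p=\frac{\cD\na_xf}{\cD f}\,,\qquad w=\frac{\cD\na_vf}{\cD f}\,.
\]
Integrating the Cauchy--Schwarz inequality $|\cD\psi|^2/\cD f\le\cD(|\psi|^2/f)$ against $\nu_\infty$, for $\psi=\na_vf$ and $\psi=\na_xf+\na_vf$, gives $\omega=\|w\|_{\nu'}\le\sqrt{\cI}$ and $\|p+w\|_{\nu'}\le\cR$. The bounds on $\cR'$ and $\cI'$ follow by the triangle inequality.

Let $\sigma^2=1-\eta^2\ge\gamma h$, and let $\mathcal N$ be the standard Gaussian law. For $\nu'$-almost every $(x,v)$, consider the probability measure
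\[
\beta(\dd u)=\frac{f(x,\eta v+\sigma u)}{f'(x,v)}\,\mathcal N(\dd u)\,.
\]
By Gaussian integration by parts, its mean is $\sigma w$. Hence
\[
\frac{\cD(f\ln f)}{f'}-\ln f'=\cH(\beta|\mathcal N)=\cH\big(\beta|\mathcal N(\sigma w,I)\big)+\frac{\sigma^2}2|w|^2\ge\frac{\gamma h}2|w|^2\,.
\]
Integrating against $\nu'$ gives the bound on $\cH'$.
\end{proof}

\subsection{The Verlet step}

For $|t|\le h$ and $(\bar x,\bar v)=\Phi_t(x,v)$, let $g,A$ be the gradient and Hessian of $U$ at $x$, and let $\bar g,\bar A$ be those at $\bar x$. The Jacobian matrix of $\Phi_t$ is
\begin{equation}\label{eq:J}
J_t=\begin{pmatrix}I&0\\-\frac t2\bar A&I\end{pmatrix}\begin{pmatrix}I&tI\\0&I\end{pmatrix}\begin{pmatrix}I&0\\-\frac t2A&I\end{pmatrix},\qquad\text{so}\qquad |J_t^{-1}|\le\Big(1+\frac h2\Big)^2(1+h)\le\frac54\,.
\end{equation}
Let $b(x,v)=(v,-\na U(x))$ be the Hamiltonian field. Define the energy error and the residual in Hamilton's equations by
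\[
E_t=H\circ\Phi_t-H\,,\qquad e_t=\partial_t\Phi_t-b\circ\Phi_t\,.
\]

\begin{lem}\label{lem:error}
For $|t|\le h$, we have pointwise $|e_t|\le t^2m$ and $|\na_xE_t|+|\na_vE_t|\le3|t|^3m$.
\end{lem}

\begin{proof}
Let $y=tv-\frac{t^2}2g$ be the displacement, and set
\[
\tau=\bar g-g-\bar Ay=\int_0^1\big(\na^2U(x+sy)-\bar A\big)y\,\dd s\,,\qquad \tau'=\bar g-g-\tfrac12(A+\bar A)y\,.
\]
By \eqref{eq:C1}, $\|v\|_{2i}$ and $\|g\|_{2i}$ are at most $(m/L_i)^{1/i}$, so $\|y\|_{2i}\le1.05\,|t|(m/L_i)^{1/i}$. With $c=6/5\ge1.05^3$, the bounds \eqref{eq:L1}--\eqref{eq:L3} give
\[
|\bar g-g|,\ |(\bar A-A)g|\le c|t|m\,,\qquad |\bar Ag|,\ |\bar A\bar g|\le cm\,,\qquad |\tau|\le\frac c2t^2m\,,\qquad |\tau'|\le c|t|^3m\,.
\]
Differentiating \eqref{eq:Verlet} in $t$, we find
\[
e_t=\Big(\frac t2(\bar g-g)\,,\ \frac12\tau+\frac{t^2}4\bar Ag\Big)\,.
\]
Both components have norm at most $\frac c2t^2m$, which proves the first claim.

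For $t\ne0$ we have $v=y/t+\frac t2g$ and $\bar v=y/t-\frac t2\bar g$. Thus $E_t(x,v)=K(x,y)$, where
\begin{equation}\label{eq:energy}
K(x,y)=U(x+y)-U(x)-\frac12y\cdot(g+\bar g)+\frac{t^2}8\big(|\bar g|^2-|g|^2\big)\,.
\end{equation}
The partial gradients of $K$ are
\[
\na_xK=\tau'+\frac{t^2}4\big((\bar A-A)g+\bar A(\bar g-g)\big)\,,\qquad \na_yK=\frac12\tau+\frac{t^2}4\bar A\bar g\,,
\]
with norms at most $\frac{3c}2|t|^3m$ and $\frac c2t^2m$. The second claim follows, because $\na_xE_t=\na_xK-\frac{t^2}2A\na_yK$, $\na_vE_t=t\na_yK$ and $c(\frac32+\frac1{40}+\frac12)\le3$.
\end{proof}

\begin{lem}\label{lem:Verlet}
We have
\[
\bar\cH\le\cH'+\frac{h\eps}2\big(\sqrt{\bar\cI}+3h\eps\big)\,,\qquad \bar\cR\le(1-0.9h)\cR'+3h(\omega+\eps)\,,\qquad \bar\cI\le\frac53(\cI'+\eps^2)\,.
\]
\end{lem}

\begin{proof}
Since $\Phi_h$ preserves volume and has inverse $\Phi_{-h}$,
\begin{equation}\label{eq:density}
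\bar f=(f'\circ\Phi_{-h})\,e^{-E_{-h}}\,.
\end{equation}

\emph{The score.} Let $(p,q)$ be the score of $\nu'$, so that $\|q\|_{\nu'}\le\omega$. By \eqref{eq:density},
\begin{equation}\label{eq:score}
(\na\ln\bar f)\circ\Phi_h=(P,Q)-(\na E_{-h})\circ\Phi_h\,,\qquad\text{where}\qquad (P,Q)=(J_h^{-1})^{T}(p,q)\,.
\end{equation}
Take norms in $L^2(\nu')$. By \eqref{eq:J} and Lemma~\ref{lem:error}, $\sqrt{\bar\cI}\le\frac54\sqrt{\cI'}+3h\eps$. As $(\frac54)^2+(3h)^2\le\frac53$, the Cauchy--Schwarz inequality gives the bound on $\bar\cI$.

The three factors in \eqref{eq:J} act successively as
\[
p_1=p+\frac h2Aq\,,\qquad Q=q-hp_1\,,\qquad P=p_1+\frac h2\bar AQ\,.
\]
In terms of $s=p_1+q$, this reads
\[
P+Q=(1-h)s+hq+\frac h2\bar A\big((1+h)q-hs\big)\,.
\]
Since $|s|\le|p+q|+\frac h2|q|$, we get $|P+Q|\le(1-0.9h)|p+q|+3h|q|$. With \eqref{eq:score} and Lemma~\ref{lem:error}, this gives the bound on $\bar\cR$.

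\emph{The entropy.} The maps $\Phi_t$ preserve volume, so by Liouville's formula their velocity field $(\partial_t\Phi_t)\circ\Phi_t^{-1}$ is divergence-free. So is $b$. The field $\xi_t=J_t^{-1}e_t$ is the pull-back of their difference by the volume-preserving map $\Phi_t$. Therefore
\[
\operatorname{div}\xi_t=0\,,\qquad |\xi_t|\le\tfrac54t^2m\,.
\]
Since $\na H\cdot b=0$,
\[
\partial_tE_t=(\na H\circ\Phi_t)\cdot e_t=\na(H\circ\Phi_t)\cdot\xi_t=(\na H+\na E_t)\cdot\xi_t\,.
\]
Let $\varrho$ be the Lebesgue density of $\bar\nu$. The fields $\xi_t$, $\na\ln\bar f$ and $\na H$ belong to $L^2(\bar\nu)$, the last one because $|\na H|\le m/L_1$. So the field $\varrho\,\xi_t$ and its divergence $\varrho\,(\na\ln\bar f-\na H)\cdot\xi_t$ are both integrable, and the latter has integral zero. Hence
\[
|\bar\nu(\partial_tE_t)|=\big|\bar\nu\big((\na\ln\bar f+\na E_t)\cdot\xi_t\big)\big|\le\big(\sqrt{\bar\cI}+3h\eps\big)\,\frac54t^2\|m\|_{\bar\nu}\,.
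\]
Now integrate over $t\in[-h,0]$, using $E_0=0$. Fubini's theorem applies because $|\partial_tE_t|$ is bounded by a multiple of $m^2$. We obtain $|\bar\nu(E_{-h})|\le\frac5{12}h\eps(\sqrt{\bar\cI}+3h\eps)$. This concludes the proof, since $\bar\cH=\cH'-\bar\nu(E_{-h})$ by \eqref{eq:density}.
\end{proof}

\subsection{Dissipation of the modified entropy}\label{sec:conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:dissip}]
Lemmas~\ref{lem:refresh} and~\ref{lem:Verlet} show that $\bar\cH$ and $\bar\cI$ are finite, and that
\[
\bar\cR\le(1-0.9h)\cR+h\big((\gamma+3)\omega+3\eps\big)\,.
\]
We square this, using first the convexity of the square and then $(r+s)^2\le\frac43r^2+4s^2$:
\[
\bar\cR^2\le(1-0.9h)\cR^2+\frac h{0.9}\big((\gamma+3)\omega+3\eps\big)^2\le(1-0.9h)\cR^2+\frac32h(\gamma+3)^2\omega^2+40h\eps^2\,.
\]
Multiply by $a$ and add the two entropy bounds. As $\gamma=a(7+3(\gamma+3)^2)$, this yields
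\begin{equation}\label{eq:sum}
\frac{\cL(\bar\nu)-\cL(\nu)}h\le-a\big(0.9\,\cR^2+3.5\,\omega^2\big)+\frac\eps2\sqrt{\bar\cI}+\Big(\frac32h+40a\Big)\eps^2\,.
\end{equation}
The two bounds on the Fisher information give
\[
\frac25\bar\cI\le\frac23(\cI'+\eps^2)\le\frac23\Big(\frac43\cR^2+5\omega^2+\eps^2\Big)\le0.9\,\cR^2+3.5\,\omega^2+\eps^2\,.
\]
Insert this and $\frac\eps2\sqrt{\bar\cI}\le\frac a{16}\bar\cI+\frac{\eps^2}a$ into \eqref{eq:sum}:
\[
\frac{\cL(\bar\nu)-\cL(\nu)}h\le-\Big(\frac25-\frac1{16}\Big)a\,\bar\cI+\Big(\frac32h+41a+\frac1a\Big)\eps^2\,.
\]
Finally, $\frac25-\frac1{16}\ge\frac13$. Moreover $(\gamma+3)^2\ge12\gamma$ gives $a\le\frac1{36}$, so that $\frac32h+41a\le2$.
\end{proof}

\appendix

\section{Proof of the auxiliary lemma}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
We have $\na_{x_i}U_N(x)=DF(\pi_x,x_i)$ and $\mathcal W_2(\pi_x,\pi_{x'})\le N^{-1/2}|x-x'|$. By Minkowski's inequality, $\na U_N$ is $L_1$-Lipschitz, which is \eqref{eq:L1}.

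Let $k\in\{3,4\}$, and differentiate $U_N=NF(\pi_x)$ in the directions $y^1,\dots,y^k$. Each derivative falls either on the measure, which creates a new averaged particle index, or on a particle already present. The result is a sum indexed by the partitions of $\{1,\dots,k\}$. A partition with $r$ blocks, in which $j$ belongs to block number $\alpha(j)$, contributes
\[
N\cdot\frac1{N^r}\sum_{i_1,\dots,i_r=1}^N\Theta(\pi_x,x_{i_1},\dots,x_{i_r})\big[y^1_{i_{\alpha(1)}},\dots,y^k_{i_{\alpha(k)}}\big]\,.
\]
Here $\Theta$ is a space derivative of order $k-r$ of $D^rF$, so it is bounded. Apply Hölder's inequality for the uniform law on $\{1,\dots,N\}^r$, with exponents satisfying $\sum_j1/p_j=1$. The powers of $N$ cancel, and
\[
|\na^kU_N(x)[y^1,\dots,y^k]|\le C\prod_{j=1}^k\|y^j\|_{p_j}
\]
with $C$ independent of $N$. The exponents $(2,4,4)$ give \eqref{eq:L2}. The exponents $(2,6,6,6)$ bound the second derivative of $s\mapsto\na^2U_N(x+sy)y$ by $C\|y\|_6^3$. This gives \eqref{eq:L3}, whose left-hand side is the error of the trapezoidal rule for that function on $[0,1]$.
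\end{proof}

\end{document}
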